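# Existence, Frequency Shift and Tip Instability of the Free-Surface Spiral at Small Diffusivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** When excitation is much faster than recovery, a spiral wave reduces to a moving interface coupled to a slow field. We study this free surface problem for small diffusivity $D$ of the slow field. We prove that every nondegenerate diffusionless spiral with a finite core continues to an exact solution in the whole plane. The tip curvature changes by a multiple of $D^{1/4}$. The frequency changes only by a multiple of $D\ln^2D$, because the larger boundary layer contributions cancel. The solution is linearly unstable, with a real growth rate that diverges like $\ln^2D$. All three coefficients are expressed through the diffusionless solution. We verify nondegeneracy, and show that the frequency coefficient is nonzero, on an open set of parameters.

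---

The selection and stability of rotating spirals are central questions in the theory of excitable media [1]. When excitation is fast, the excited region has a thin boundary, and the reaction-diffusion equations can be replaced by a free boundary problem [2]. Numerical work on this problem finds steady spirals, which begin to meander as the diffusivity $D$ of the slow field is lowered [3,4]. At $D=0$ the steady problem reduces to ordinary differential equations, studied by Pelce and Sun (PS) [5]. Their slow field is singular, and this has obstructed the stability analysis [6].

Kessler and Levine [7] evaluated the diffusive field on the fixed PS interface and showed that boundary layers remove the singularities. They found a layer of amplitude $D^{1/4}$ along the core circle and one of amplitude $D^{1/3}$ at the tip. They did not solve the coupled problem or compute the frequency shift, and they left stability open. The closest later work is that of Hakim and Karma [8] on the weakly excitable, large core limit. They found that the feedback on the tip from the previous turn is logarithmically singular for a sharp interface with $D=0$, so that the meander threshold depends singularly on the interface width and on $D$. Their mechanism underlies the instability obtained below. Unstable cores were also found in a different limit, without the linear recovery term [9]. The related existence proofs known to us concern reduced models with no diffusing field [10–12].

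Here we solve the coupled problem at finite core radius, with error estimates. We first construct the spiral, then compute its tip curvature and frequency, and then exhibit an unstable mode. At the end we check our hypothesis in an explicit range of parameters.

The model of [7] is $\partial_tv=g_\pm-\mu v+D\nabla^2v$ in the excited and quiescent regions, with $\mu>0$ and $g_+>0>g_-$. On the interface $\mathcal C$, the field and its normal derivative are continuous and $c_n+\kappa=-v$. Here $c_n$ is the normal velocity out of the excited region and $\kappa$ is the curvature. Put $a=-g_-/\mu$, $g=(g_+-g_-)/\mu$ and $v=-a+gu$. With $\chi$ the indicator of the excited region,
$$\partial_tu=\mu(\chi-u)+D\nabla^2u,\qquad c_n+\kappa=a-gu. \tag{1}$$
For rigid rotation at frequency $\omega$, set $\lambda=\mu/\omega$, $\varepsilon=D/\omega$ and $Q=1/(e^{2\pi\lambda}-1)$. The bounded field in the rotating frame is
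$$u(r,\theta)=\lambda\int_0^\infty e^{-\lambda\tau}\,(e^{\varepsilon\tau\nabla^2}\chi)(r,\theta+\tau)\,d\tau. \tag{2}$$

The excited region is $\theta_b(r)<\theta<\theta_f(r)$ for $r>r_t$, with the tip at $(r_t,0)$. Write $\Delta=\theta_f-\theta_b$ and $y=r-r_t$. Let $u_0$ be the field (2) of the same interface with $\varepsilon=0$, and let $E=u-u_0$. For $j=f,b$ define $\tan\phi_j=-r\theta_j'$, $p_j=r\sin\phi_j$ and $w_j=\omega r\cos\phi_j$. The interface condition becomes
$$p_j'=r(S_j-w_j),\qquad \Delta'=\frac{\tan\phi_b-\tan\phi_f}{r}, \tag{3}$$
with $p_f=-r_t$, $p_b=r_t$ and $\Delta=0$ at the tip. The speeds are $S_f=c_f-gE_f$ and $S_b=c_b+gE_b$, where $E_j$ is the value of $E$ on branch $j$ and
$$c_f=a-gQ(e^{\lambda\Delta}-1),\qquad c_b=g(1+Q)(1-e^{-\lambda\Delta})-a. \tag{4}$$
On $(0,2\pi)$ the difference $c_f-c_b$ decreases through zero and the sum is positive. Hence $c_f=c_b=c_*>0$ at a unique $\Delta_*$.

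A PS spiral is a solution with $E=0$ and $r_t>0$ such that $|p_j|<r$ and $0<\Delta<2\pi$ for $r>r_t$, while $p_j/r\to1$, $w_j\to c_*$ and $\Delta\to\Delta_*$ at infinity. Its $\omega$ and $r_t$ solve two shooting conditions $M=0$, defined below. We call it *nondegenerate* if the Jacobian $M'$ is invertible. In that case the conditions can still be solved when the initial value $\Delta=0$ is replaced by a small $\Delta_0$. We denote the resulting frequency by $\Omega(\Delta_0)$.

To state the results, put
$$L=\ln\frac1D,\qquad k=r_t(1+ar_t),\qquad \gamma=\frac{g\lambda r_t}{1+ar_t},\qquad U=\omega r_t^2 .$$

*Fix a nondegenerate PS spiral, with frequency $\omega_0$. For every sufficiently small $D>0$, eqs. (1) have a rigidly rotating solution in the whole plane, whose interface converges on bounded sets to the PS interface as $D\to0$. Its tip curvature and frequency are*
$$\kappa_{\rm tip}=a-\frac{2g\lambda\,\Gamma(3/4)}{\sqrt{\pi k}}\,(2\pi\varepsilon)^{1/4}\sum_{n\ge1}n^{1/4}e^{-2\pi\lambda n}+O(D^{1/3}), \tag{5}$$
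$$\omega=\omega_0-\Omega'(0)\,\frac{\gamma^2B}{k^2\omega_0}\,DL^2+O(DL), \tag{6}$$
*where*
$$B=\frac16+\frac Q8+\frac\pi8\,Q(1+Q)(\gamma-2U-2\lambda).$$
*The linearization about this solution has an eigenfunction, exponentially localized in $r$, with real growth rate $\sigma>0$ given by*
$$\sqrt\sigma=\frac{\gamma Q}{2r_t}\,L+O(\ln L). \tag{7}$$
*All coefficients are evaluated on the PS solution.*

Below, $c$ and $C$ are positive constants independent of $D$, and $\asymp$ means equality up to such constants.

We begin by solving (3) when the $E_j(y)$ are prescribed small continuous functions. Near the tip write $r+p_f=yP_f$ and $r-p_b=yP_b$. Then $P_{f,b}$ is the mean over $(0,y)$ of $1+r(a-gu)\mp rw_{f,b}$, and $\Delta$ is the integral of $y^{-1/2}$ times a smooth function of $y$ and the $P_j$. Since $w_j=O(\sqrt y)$, this is a contraction near $P_j=1+ar_t$ on a short interval. The solution is Lipschitz in $E$. For $E=0$ it is analytic in $\sqrt y$, $\omega$ and $r_t$, with $\theta_{f,b}\simeq\pm\sqrt{2y/k}$. We continue it to a large fixed radius $r_1$.

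Beyond $r_1$ we integrate $p_j$ inward and $\Delta$ outward. Choose a closed interval $I\subset(0,2\pi)$ around $\Delta_*$ on which $c_j>0$. Modify the $c_j$ outside $I$ so that they stay monotone and in a compact positive range. For $p>0$, the first of eqs. (3) reads $ww'=\omega^2r[1+p(w-S)]$. The inward flow therefore keeps $w$ in a slightly larger range, and exactly one solution stays there for all $r\ge r_1$. Subtracting the equations for two such solutions gives
$$(w-\tilde w)(r)=\int_r^\infty\mathcal G(r,r')\,(S-\tilde S)(r')\,dr', \tag{8}$$
where $\mathcal G$ lies between two positive functions of the form $Cr'^2e^{-c(r'^3-r^3)}$.

Also, $\Delta'$ is uniformly Lipschitz in the $w_j$. For given $\Delta(r_1)$, the map $\Delta\mapsto w_j\mapsto\Delta$ is thus a contraction in the norm $\sup e^{-\alpha(r-r_1)}|\cdot|$, if first $\alpha$ and then $r_1$ are large. The solution is Lipschitz in $E$ in this norm. Using also the weights $2\alpha$ and $3\alpha$, as for center manifolds, shows that at $E=0$ it is $C^2$ in $\Delta(r_1)$ and $\omega$.

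Now $\Delta'$ has the sign of $w_f-w_b$. By (8), this is a positively weighted average of $S_f-S_b$ over a distance $O(r^{-2})$. Hence $\Delta$ cannot leave $I$, and the modification has no effect. For $E=0$ we have $w_j-c_j(\Delta)\to0$, and so $\Delta\to\Delta_*$.

Match $\Delta$ and $\theta_f$ at $r_1$, and let $M(\omega,r_t;E)$ be the pair of differences between the inner and outer values of $p_j$. At a PS spiral, changing $r_1$ only multiplies $M'$ by an invertible matrix.

Next we estimate the field that such an interface produces. For $r>r_t$,
$$u_0=T(\theta-\theta_b)-T(\theta-\theta_f),\qquad T(x)=\lambda\int_0^\infty e^{-\lambda\tau}\Big\lfloor\frac{x+\tau}{2\pi}\Big\rfloor d\tau ,$$
and $u_0=0$ for $r\le r_t$. The function $T$ is Lipschitz, and $T''$ is bounded apart from point masses at multiples of $2\pi$. Therefore $u_0$ is uniformly Hölder continuous with exponent $1/2$. Since $(\lambda-\partial_\theta-\varepsilon\nabla^2)E=\varepsilon\nabla^2u_0$,
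$$E=\varepsilon\int_0^\infty e^{-\lambda\tau}\,(\nabla^2e^{\varepsilon\tau\nabla^2}u_0)(r,\theta+\tau)\,d\tau. \tag{9}$$
The Hölder bound makes the bracket $O((\varepsilon\tau)^{-3/4})$. Hence $|E|\le C_1D^{1/4}$ everywhere.

This suffices for existence. Consider triples $(\omega,r_t,E)$ with $|E_j|\le C_1D^{1/4}$ and $(\omega,r_t)$ within $C_2D^{1/4}$ of the PS values. Replace $(\omega,r_t)$ by $(\omega,r_t)-M'^{-1}M(\omega,r_t;E)$, and replace $E$ by the value of (9) on the interface just constructed. For large $C_2$ and small $D$, this maps the convex set of triples into itself. The map is continuous in the weighted norm. Its image is precompact, because at fixed $D$ the new $E_j$ are bounded and equicontinuous. Schauder's theorem gives a fixed point.

At the fixed point $M=0$ and the field is self-consistent, so we have a solution of (1). The field (2) is $C^1$ across $\mathcal C$, as required. Everything below holds for any such fixed point.

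We need a better bound on $E$ away from the tip. Let $d=\min(y,1)$. By (3), $\theta_j'=O(d^{-1/2})$ and $\theta_j''=O(d^{-3/2}+r^2)$. In (9), split $u_0-u_0(X)$ with a smooth cutoff to the disk of radius $d/2$ about $X=(r,\theta+\tau)$. The exterior part contributes $O(d^{-3/2})$ to the bracket, by the Hölder bound. The Laplacian of the interior part is a density $O(d^{-3/2}+r^2)$ plus a line density $O(d^{-1/2})$ on $\mathcal C$.

Start from a point of $\mathcal C$, and let $\tau_i\ge0$ be the values at which $X$ crosses $\mathcal C$. Inside the disk, $\mathcal C$ is at distance at least $cd^{1/2}\min_i|\tau-\tau_i|$ from $X$. With $K_\tau$ the kernel of $e^{\varepsilon\tau\nabla^2}$,
$$\int_0^\infty\! d\tau\,e^{-\lambda\tau}\!\int_{\mathcal C\cap{\rm disk}}\!K_\tau\,ds\le C\sum_ie^{-\lambda\tau_i}\int_0^\infty\frac{e^{-cd(\tau-\tau_i)^2/\varepsilon\tau}}{\sqrt{\varepsilon\tau}}\,d\tau\le Cd^{-1/2}. \tag{10}$$
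The last integral equals $\sqrt{\pi/cd}$ for all $\varepsilon$ and $\tau_i$. Thus, on the interface,
$$|E|\le C\min\{D^{1/4},\ D(y^{-3/2}+r^2)\}. \tag{11}$$
Near the tip this reads $|E|\le CD/\rho^3$, where $\rho=|\theta|+D^{1/4}$.

We now examine the tip more closely. There the interface is a graph $r=R(\theta)$ with $R''\asymp1$, and
$$R''=R+\frac{2R'^2}{R}-\omega R'(R^2+R'^2)+\frac{(R^2+R'^2)^{3/2}}{R}\,(a-gu). \tag{12}$$
Write (2) as an average $\mathbb E$ over a standard planar Gaussian vector $N$, with radial and angular components $N_1$ and $N_2$. Then $\chi$ is evaluated at $(r',\theta'+\tau)$, where $(r',\theta')$ is the point $(r,\theta)$ displaced by $\sqrt{2\varepsilon\tau}\,N$. At a cost $O(D)$ we may restrict to $|N|<L$ and $C\varepsilon(1+|N|^2)<\tau<L^2$.

In this range $r'-r=\sqrt{2\varepsilon\tau}\,N_1$ and $\theta'-\theta=\sqrt{2\varepsilon\tau}\,N_2/r$, up to errors $O(\varepsilon\tau|N|^2)$. These expansions can be differentiated in $\tau$. Hence $\tau+\theta'-\theta$ is increasing, and we take it as the new integration variable, again called $\tau$. The weight acquires the factor $1+N_2\,\nu(\tau)+O(\varepsilon|N|^2(\tau+1/\tau))$, where $\nu=O(\sqrt{\varepsilon\tau}+\sqrt{\varepsilon/\tau})$ does not depend on $N$. This gives
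$$u=\lambda\,\mathbb E\!\int e^{-\lambda\tau}(1+N_2\nu)\,\chi\big(r+\sqrt{2\varepsilon\tau}\,N_1+Z,\ \theta+\tau\big)\,d\tau+O(DL), \tag{13}$$
with $|Z|\le\bar Z=C\varepsilon(1+\tau)|N|^2$.

Split the integral into turns by writing $\tau=2\pi n+t$. Estimates for the $n$th turn carry powers of $n$ and $|N|$. We suppress them, since they are summed against $e^{-2\pi\lambda n}$ and the Gaussian.

Let $r=R(\theta)$. For $n=0$, $\chi$ vanishes unless $t^2\le C(\theta^2+\sqrt{\varepsilon t}+\varepsilon)$, that is, unless $t=O(|\theta|+D^{1/3})$. For $n\ge1$ it vanishes unless $t=O(\rho)$, and over this range the radial argument varies by $O(D^{1/2}\rho)$. Regard $\Delta$ as a function of $y$, equal to zero for $y<0$. It is Hölder continuous with exponent $1/2$, so
$$u=\lambda\sum_{n\ge1}e^{-2\pi\lambda n}\,\mathbb E\,\Delta\big(y+\sqrt{4\pi n\varepsilon}\,N_1\big)+O(|\theta|+D^{1/3}). \tag{14}$$
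At the tip $\kappa=a-gu$. Inserting $\Delta=2\sqrt{2y/k}\,[1+O(\sqrt y+D^{1/4})]$ and $\mathbb E\sqrt{\max(N_1,0)}=2^{-1/4}\Gamma(3/4)/\sqrt{2\pi}$ gives (5), once the parameters are replaced by their PS values. So the $D^{1/4}$ layer of [7] extends to the tip, where it dominates the $D^{1/3}$ layer.

The sum in (14) is itself Hölder continuous in $y$ with exponent $1/2$. With (12), this yields
$$|R''(\theta)-R''(0)|\le C(|\theta|+D^{1/3}),\qquad R''(0)=k+O(D^{1/4}). \tag{15}$$

After integration over $\theta$, (13) can be simplified much more accurately. Dropping $Z$ matters only if $|R(\theta)-R(\theta+t)+\sqrt{2\varepsilon\tau}\,N_1|\le\bar Z$. For fixed $t$ and $N$, the expression inside the modulus has $\theta$ derivative $\asymp|t|$. This confines $\theta$ to an interval of length $O(\min(1,\bar Z/|t|))$, and integration over $t$ gives $O(DL)$. Once $Z$ is dropped, the term in $N_2$ averages to zero. Therefore $E=\sum_{n\ge0}E_n$, up to an error with $L^1(d\theta)$ norm $O(DL)$, where
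$$E_n(\theta)=\lambda\int_{\tau=2\pi n+t>0}e^{-\lambda\tau}\,H\!\left(\frac{R(\theta)-R(\theta+t)}{\sqrt{2\varepsilon\tau}}\right)dt. \tag{16}$$
Here $H$ is the standard normal distribution function minus the unit step. It is odd, and $\int qH(q/\ell)\,dq=-\ell^2/2$.

To find the frequency, we determine how it responds to $E$. Let $R_0$ solve the tip problem with $E=0$ and the same $\omega$ and $r_t$ as $R$. Let $J$ be a short interval of the form $\{R_0\le{\rm const}\}$, and let $\theta^*$ be the other point with $R_0(\theta^*)=R_0(\theta)$.

The difference $h=R-R_0$ has $h(0)=h'(0)=0$. Since $|R'|\asymp|\theta|$, the corresponding point for $R$ differs from $\theta^*$ by $O(\max|h'|)$. Thus (12) gives $|h''|\le C(|E|+\max|h'|)$. As $J$ is short and $\int_J|E|=O(D^{1/2})$, it follows that
$$|h'|\le Cm,\qquad m=\min(D^{1/4}|\theta|,\ D^{1/2}).$$
Taylor expansion shows that the change in $\Delta$ at fixed $\theta$ is $[h(\theta)-h(\theta^*)]/|R_0'(\theta^*)|+O(m^2/|\theta|)$. Hence
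$$\mathcal Lh\equiv h''-F_1h'-F_0h+\beta\,\frac{h(\theta)-h(\theta^*)}{|R_0'(\theta^*)|}=-GE+\mathcal Q,\qquad\int_J|\mathcal Q|=O(DL). \tag{17}$$
Here $F_0$ and $F_1$ are the derivatives of the right side of (12) with respect to $R$ and $R'$, and $-G$ is its derivative with respect to $u$. Also $\beta=G\,du_0/d\Delta$. These functions are smooth on each side of $\theta=0$, and
$$F_1=-U+O(\theta),\quad G=gr_t^2+O(\theta^2),\quad \beta(0^+)=\gamma kQ,\quad\beta(0^-)=\gamma k(1+Q).$$

By (11), the forcing outside $J$ changes $M$ by $O(D)$. So $M(\omega,r_t;0)$ equals a linear function of the values of $h$ and $h'$ at the ends of $J$, up to $O(D)$. In particular, $(\omega,r_t)$ is within $O(D^{1/2})$ of the PS values. Expand $M$ about $(\omega,r_t)$ and apply the first row of the inverse Jacobian there. This gives $\omega-\omega_0=\Lambda[h]+O(D)$, where $\Lambda$ is linear in those end values.

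By construction $\Lambda$ annihilates $R_0'$ and $\partial R_0/\partial r_t$. These two functions solve $\mathcal Lh=0$ and span the initial data at $\theta=0$. For zero initial data and any integrable right side, the equation for $h$ is solvable with $\max|h'|\le C\int|\mathcal Lh|$. Consequently there is a bounded function $\psi$ such that $\Lambda[h]=\int_J\psi\,\mathcal Lh$ for every $h$ with integrable $h''$.

The singularity of $\psi$ at the tip is what produces the logarithms. Taking $h$ with compact support and integrating by parts gives
$$\psi'(\theta)={\rm const}-F_1\psi+\int_0^\theta F_0\psi+\int_{R_0(\vartheta)>R_0(\theta)}\frac{{\rm sgn}\,\vartheta\ \psi\beta}{|R_0'(\vartheta^*)|}\,d\vartheta. \tag{18}$$
First, (18) shows that $\psi'=O(|\ln|\theta||)$, so $\psi=\psi_0+O(\theta\ln|\theta|)$. Inserting this, and using $\beta(0^-)-\beta(0^+)=\gamma k$, gives $\psi'=\gamma\psi_0\ln|\theta|+{\rm const}+O(\theta\ln|\theta|)$. On a second insertion, $-F_1\psi$ supplies $U\gamma\psi_0\theta\ln|\theta|$, while the last term of (18) supplies a multiple of $|\theta|\ln|\theta|$.

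The weight $\Psi=\psi G/G(0)$ therefore satisfies $\Psi'=\gamma\psi_0\ln|\theta|+O(1)$ and
$$\Psi=\psi_0\Big[1+\gamma\theta\ln|\theta|+\tfrac12U\gamma\theta^2\ln|\theta|\Big]+\psi_1\theta+\psi_2\,\theta|\theta|\ln|\theta|+O(\theta^2), \tag{19}$$
with bounded coefficients $\psi_i$.

The value $\psi_0$ is determined by $\Omega$. Per unit $\Delta_0$, changing the initial value of $\Delta$ changes the shape by a solution of $\mathcal L\tilde h=-\beta$ and adds one to $\Delta$. The latter has the same effect on $M$ as the function $h_1$ equal to $R_0'$ for $\theta<0$ and zero for $\theta>0$. Substitution gives $\mathcal Lh_1=\beta-k\,\delta(\theta)$. Adding the two contributions,
$$\Omega'(0)=-k\psi_0+O(D^{1/2}),$$
where the error accounts for the shift in $(\omega,r_t)$.

Finally, insert a smooth cutoff $\zeta(y)$, equal to one near the tip and supported well inside $J$. By (11) this costs $O(D)$, and we obtain
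$$\omega-\omega_0=-gr_t^2\sum_{n\ge0}I_n+O(DL),\qquad I_n=\int\zeta\Psi E_n\,d\theta. \tag{20}$$

Consider $I_0$ first. We may continue $R$ beyond $J$ as a parabola, with exponentially small error. At fixed $t>0$, change variable from $\theta$ to $z=[R(\theta+t)-R(\theta)]/t$. The derivative $z_\theta$ is the mean of $R''$ over $[\theta,\theta+t]$. With $\ell=\sqrt{2\varepsilon/t}$ and $A=\zeta\Psi/z_\theta$,
$$I_0=\lambda\int dt\,e^{-\lambda t}\int_0^\infty[A(z)-A(-z)]\,H(-z/\ell)\,dz.$$
Only the odd part of $A$ survives.

For $t\ge D^{1/3}$, the values of $z_\theta$ at $\pm z$ differ by $O(z)$. For $z\ge t$ this follows directly from (15). For $z\le t$ it follows from $z_{\theta\theta}=[R''(\theta+t)-R''(\theta)]/t=O(1)$. For $t<D^{1/3}$, (15) gives an additional $O(D^{1/3})$.

The mean of $\ln|\theta|$ between $\theta(-z)$ and $\theta(z)$ is $\ln\max(z,t)+O(1)$. Hence, for $t>\varepsilon$ and $z\le1$,
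$$A(z)-A(-z)=\frac{2\gamma\psi_0}{k^2}\,z\ln\max(z,t)+O(z)+O(D^{1/3})\,\mathbf 1_{t<D^{1/3}}. \tag{21}$$
The last term contributes $O(D)$ to $I_0$, as does the range $t<\varepsilon$. The term $O(z)$ and the range $z>1$ contribute $O(\int_\varepsilon^1\ell^2dt)=O(DL)$. What remains is
$$I_0=\frac{\lambda\gamma\psi_0\varepsilon}{k^2}\int_\varepsilon^1\ln\max\!\Big(\sqrt{\varepsilon/t},\,t\Big)\frac{dt}{t}+O(DL)=-\frac{\lambda\gamma\psi_0\varepsilon}{k^2}\,\frac{L^2}{6}+O(DL). \tag{22}$$

For $n\ge1$, write $E_n=\int W(\theta'-\theta,\,y-y')\,d\theta'$, where $W(t,q)=\lambda e^{-\lambda\tau}H(q/\sqrt{2\varepsilon\tau})$. We use $y'$ as the integration variable, and denote the weighted average over front and back by
$$\langle X\rangle=\frac1{\Delta'}\sum_j\frac{X(\theta_j)}{|R'(\theta_j)|}.$$

The kernel $W$ and its $t$ derivatives are odd in $q$ and have Gaussian decay on the scale $D^{1/2}$. Suppose the factor multiplying such a kernel is $O(\rho^iy^{-1/2})$, with derivative $O(\rho^{i-3})$ for $y>D^{1/2}$. Pairing $y'=y\pm q$ then shows that the integral is $O(D\rho^{i-3})$.

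Expand $W$ in $t$. The rule with $i=2$ applies to the quadratic remainder. It also applies to the term linear in $\theta'$: by (15), the factor $\Delta'\langle\theta\rangle=\theta_f/R'(\theta_f)-\theta_b/R'(\theta_b)$ is $O(\rho)$, with derivative $O(1/\rho)$. Thus
$$E_n=A_0(y)-\theta A_1(y)+O(D/\rho),\qquad A_i=\int\partial_t^iW(0,y-y')\,\Delta'(y')\,dy'. \tag{23}$$
The rule with $i=0$ gives $A_0,A_1=O(D/\rho^3)$. For $y>D^{1/2}$, the first moment of $H$ gives
$$A_0\simeq2\pi n\,\lambda\varepsilon e^{-2\pi\lambda n}\Delta'',\qquad A_1\simeq(1-2\pi n\lambda)\,\lambda\varepsilon e^{-2\pi\lambda n}\Delta'',\qquad\Delta'\Delta''\simeq-\frac1{ky^2}.$$
The errors are smaller than the respective orders $Dy^{-3/2}$, $Dy^{-3/2}$ and $y^{-2}$ by a factor $O(\rho+D^{1/2}/y)$. By (23),
$$I_n=\int\zeta\,\big[\langle\Psi\rangle A_0-\langle\theta\Psi\rangle A_1\big]\,\Delta'\,dy+O(DL).$$

Power counting would assign the size $D^{1/2}$ to the term $\psi_0\int\zeta A_0\Delta'\,dy$. By antisymmetry, however, it equals
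$$\frac{\psi_0}2\iint[\zeta(y)-\zeta(y')]\,W(0,y-y')\,\Delta'(y)\Delta'(y')\,dy\,dy'=O(D).$$
This cancellation, together with the one in $I_0$, is why the frequency shift is so small.

For the remaining terms put $x=\sqrt{2y/k}$. Differentiating (12) gives $R_0'''(0^+)+R_0'''(0^-)=2k(\gamma-U)$. Inverting the cubic Taylor polynomials of $R_0$, and using $|h'|\le Cm$, we find
$$\langle\theta\rangle=\tfrac12(U-\gamma)x^2,\qquad\langle\theta^2\rangle=x^2,\qquad\langle\theta|\theta|\rangle=0,$$
each up to $O(x^3+D^{1/2})$. Then (19) gives
$$\langle\Psi\rangle-\psi_0=\tfrac12\gamma\psi_0(2U-\gamma)\,x^2\ln x,\qquad\langle\theta\Psi\rangle=\gamma\psi_0\,x^2\ln x, \tag{24}$$
up to $O(\rho^2+D^{1/2}|\ln x|)$.

All these errors contribute $O(DL)$ to $I_n$, and so does the range $y<D^{1/2}$. Since $\int_{D^{1/2}}^1\ln x\,dy/y=-L^2/16+O(L)$,
$$I_n=-\frac{\lambda\gamma\psi_0\varepsilon}{k^2}\,e^{-2\pi\lambda n}\,\big[1+\pi n(\gamma-2U-2\lambda)\big]\,\frac{L^2}{8}+O(DL). \tag{25}$$
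Now insert (22) and (25) in (20). Using $\sum e^{-2\pi\lambda n}=Q$, $\sum ne^{-2\pi\lambda n}=Q(1+Q)$ and $g\lambda r_t^2=\gamma k$ gives (6).

We turn to stability. Parametrize $\mathcal C$ by arclength $s$ from the tip, with position $X(s)$ and outward normal $\mathbf n(s)$. Displace it normally by $h(s)e^{\sigma t}$ in the rotating frame. Let $X_\tau$ and $\mathbf n_\tau$ denote $X$ and $\mathbf n$ rotated through $\tau$, and define the positive measure
$$d\mathcal K=\lambda e^{-\lambda\tau}K_\tau\big(X_\tau(s)-X(s')\big)\,d\tau\,ds'.$$
The perturbation of the field at $X(s)$ is $\int e^{-\sigma\tau/\omega}h(s')\,d\mathcal K$. Differentiating (2) gives $\partial_nu=-\int\mathbf n_\tau(s)\cdot\mathbf n(s')\,d\mathcal K$. The linearization of (1) is therefore
$$\sigma h-h_{ss}-Vh_s=\kappa^2h+g\int\big[\mathbf n_\tau(s)\cdot\mathbf n(s')\,h(s)-e^{-\sigma\tau/\omega}h(s')\big]\,d\mathcal K, \tag{26}$$
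where $V$ is the tangential component of the rotation velocity. We seek $\sigma\asymp L^2$ and use the norm
$$\|h\|=\sup_{\mathcal C}e^r|h|+\sigma^{-1/2}\sup_J|h_s|.$$

Let $\mathcal R$ be the inverse of the left side of (26). Since $Vr_s$ and $r_{ss}$ are bounded, $e^{-r}$ is a supersolution. The maximum principle and a local derivative estimate give $\|\mathcal Rf\|\le C\sigma^{-1}\sup e^r|f|$. Near the tip $V$ is bounded, so the two decaying homogeneous solutions have logarithmic derivatives $\mp\sqrt\sigma+O(1)$. Thus $\|\mathcal Rf\|\le C\sigma^{-1/2}\int|f|$ for $f$ supported near the tip. For $|s'|<L^{-2}$, the Green's function is $\mathcal R(0,s')=[1+O(1/L)]/(2\sqrt\sigma)$.

Away from the tip, the right side of (26) is at most $Ce^{-r}\|h\|$. This follows from (10), since the Gaussian kernel absorbs the weight. Near the tip, $|R(\theta)-R(\theta+t)|\asymp|t|\,|t-t_*|$, where $t_*$ is the offset of the other point at the same radius and $|t_*|\asymp|\theta|$. Hence
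$$\int_{\mathcal C}K_\tau\,ds'\le C+C(\varepsilon\tau)^{-1/2}\exp\!\big[-c\,t^2(t-t_*)^2/\varepsilon\tau\big]. \tag{27}$$

For $n=0$ we have $\tau=t$, and (27) gives $\int d\mathcal K\le C/|s|$ and $\int(\tau+|s-s'|)\,d\mathcal K\le C$. The bracket in (26) is at most $C\min\{1,\sigma(\tau+|s-s'|)\}\|h\|$. So this turn contributes at most $C\min(\sigma,1/|s|)\|h\|$, which has $L^1$ norm $O(\ln L)\|h\|$.

For $n\ge1$, (27) gives $\int d\mathcal K\le C/\rho$. The term in $h(s')$ then carries a factor $e^{-c\sigma}$ and is negligible. The term in $h(s)$ is a potential $\mathcal V(s)$, with $|\mathcal V|\le C/\rho$.

To evaluate $\mathcal V$, note that on these turns $\mathbf n_\tau\cdot\mathbf n=1$ and the line integral of $K_\tau$ is the one-dimensional Gaussian in $R(\theta)-R(\theta+t)$, both up to relative errors $O(\rho)$. Each turn has two crossings, at slope $|R'|=k|\theta|[1+O(\rho)]$. Since $s\simeq r_t\theta$, for $|s|>D^{1/4}$ we get
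$$\mathcal V=\frac{2\gamma Q}{r_t|s|}\Big[1+O\big(|s|+D^{1/2}/s^2\big)\Big]. \tag{28}$$
This is an attractive Coulomb potential cut off at $D^{1/4}$. Its ground state is known to diverge like the square of the logarithm of the cutoff [13], and the same argument can be adapted here.

Let $\mathcal V_1$ be the restriction of $\mathcal V$ to $|s|<L^{-2}$. Then
$$\int\mathcal V_1\,ds=\frac{\gamma Q}{r_t}\,L+O(\ln L).$$
Both $(\mathcal V-\mathcal V_1)h$ and $\mathcal V_1(h-h(0))$ have $L^1$ norm $O(\ln L)\|h\|$. Therefore (26) takes the form $h=h(0)\,\mathcal R\mathcal V_1+\mathcal Th$, with $\|\mathcal T\|=O(\ln L/L)$ and $\|\mathcal R\mathcal V_1\|=O(1)$.

The function $h=(1-\mathcal T)^{-1}\mathcal R\mathcal V_1$ is an eigenfunction whenever $h(0)=1$. But
$$h(0)=\frac{\gamma QL}{2r_t\sqrt\sigma}+O\!\Big(\frac{\ln L}{L}\Big) \tag{29}$$
is real and continuous in $\sigma$. The intermediate value theorem gives (7). Physically, a tip displaced into the core meets a more fully recovered medium and advances further, and the gradient that drives it is limited only by diffusion.

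It remains to show that our hypothesis can be met and that the coefficient in (6) can be nonzero. Take $a=1$ and $g=2-\eta$, with $\eta=\mu^{-2}$ and $\mu$ large. In this part of the argument, error terms refer to $\mu\to\infty$.

We perturb the spiral of Burton, Cabrera and Frank [14]. It is proved in [10] that $c_n+\kappa=1$ has a solution $\theta=\omega_Bt+\Phi(r)$ for $r\ge0$, with $\omega_B>0$, $\Phi$ smooth, and $\Phi'$ between two negative constants. Denote its functions by $p_B$, $\phi_B$ and $w_B$. We seek a PS spiral with $r_t\asymp\eta$ and $\omega-\omega_B=O(\eta)$, so that $\lambda\asymp\mu$.

For $r<3r_t$, rescale lengths by $r_t$. Then (3) describes a straight line, up to terms of size $O(r_t)$ with Lipschitz constant $O(\lambda r_t)=o(1)$. Hence
$$p_{f,b}=\mp r_t+O(r_t^2),\qquad\Delta=2\arccos(r_t/r)\,[1+O(r_t)],$$
and in particular $\Delta(3r_t)>2$. For $2\le\Delta\le5$, the speeds are $c_f=1$ and $c_b=1-\eta$, up to terms exponentially small in $\mu$. It follows that $p_b-p_f=2r_t+O(\eta^2+\eta r^2)$. This keeps $\Delta$ within $o(1)$ of $2\arccos(r_t/r)$ up to $r_1$.

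In the outer problem take $I=[2,\Delta_*+1/\lambda]$. On this interval $c_j=1+O(\eta)$ and $c_j'=O(\lambda\eta)$, while $|c_f-c_b|\asymp\eta$ at its ends. So the outer construction works with $r_1$ independent of $\mu$, and $\Delta'=O(\eta)$. Thus $\Delta<5$ up to radii of order $1/\eta$. By (8), larger radii have an exponentially small effect on $M$.

Beyond $3r_t$, the front and back are therefore decoupled perturbations of $p_B$. Linearizing (3), with the integrating factor $Y=\exp(-\omega_B\int_0^r r'\tan\phi_B\,dr')$, gives
$$Y(r_1)M=\begin{pmatrix}-r_t-m_1(\omega-\omega_B)\\ r_t-m_2\eta-m_1(\omega-\omega_B)\end{pmatrix}+o(\eta). \tag{30}$$
Here $m_1=\omega_B^{-1}\int_0^\infty rw_BY\,dr$ and $m_2=\int_0^\infty rY\,dr$ are positive, and the first derivatives of the error are $o(1)$. So there is a nondegenerate zero, with $r_t\simeq m_2\eta/2$.

The derivative of (30) with respect to $\Delta_0$ is exponentially small in the first component. In the second it is $\int_{r_t}^{3r_t}r\,c_b'(\Delta)\,dr\simeq r_t^2/(2\lambda)$. Hence $\Omega'(0)\simeq r_t^2/(4\lambda m_1)>0$. Also $B\to1/6$, since $Q$ is exponentially small. By continuity, there is an open set of parameters on which the PS spiral exists and is nondegenerate, and on which diffusion lowers its frequency by an amount of exact order $D\ln^2D$.

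In summary, a nondegenerate PS spiral is the limit of exact diffusive spirals, as Kessler and Levine anticipated. Its frequency is far more accurate than the size of the boundary layers suggests. These spirals are, however, linearly unstable for all sufficiently small $D$, with a growth rate that has no finite limit. A stability calculation with finite eigenvalues at $D=0$ must therefore miss this mode. There is no conflict with the stable spirals seen at moderate $D$ [3,4]: the divergence is only logarithmic, and its coefficient is exponentially small when recovery is fast.

We have not proved nondegeneracy for all parameters, uniqueness at $D>0$, or convergence of the far field to a periodic wave train. The nonlinear outcome of the instability also remains open.

---

[1] A. T. Winfree, *Chaos* **1**, 303 (1991).

[2] J. J. Tyson and J. P. Keener, *Physica D* **32**, 327 (1988).

[3] D. A. Kessler and R. Kupferman, *Physica D* **97**, 509 (1996); **105**, 207 (1997).

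[4] I. Mitkov, I. Aranson and D. A. Kessler, *Phys. Rev. E* **54**, 6065 (1996).

[5] P. Pelce and J. Sun, *Physica D* **48**, 353 (1991).

[6] P. Pelce and J. Sun, *Physica D* **63**, 273 (1993).

[7] D. A. Kessler and H. Levine, "Diffusive Boundary Layers in the Free-Surface Excitable Medium Spiral", arXiv:patt-sol/9701004 (1997).

[8] V. Hakim and A. Karma, *Phys. Rev. E* **60**, 5073 (1999); arXiv:cond-mat/9903262.

[9] D. A. Kessler, H. Levine and W. N. Reynolds, *Physica D* **70**, 115 (1994).

[10] N. Forcadel, C. Imbert and R. Monneau, "Steady state and long time convergence of spirals moving by forced mean curvature motion", arXiv:1404.2002 (2014).

[11] Y.-Y. Chen, J.-S. Guo and H. Ninomiya, *Physica D* **241**, 1758 (2012).

[12] N. Li and A. Scheel, "Anchored spirals in the driven curvature flow approximation", arXiv:2312.07809 (2023).

[13] R. Loudon, *Am. J. Phys.* **27**, 649 (1959).

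[14] W. K. Burton, N. Cabrera and F. C. Frank, *Phil. Trans. R. Soc. A* **243**, 299 (1951).
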